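\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\I{\mathcal I}
\def\g{\mathfrak g}
\def\Hol{\mathsf{Hol}}
\def\Diff{\mathsf{Diff}}
\def\p{\partial}
\def\n{\nabla}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Holonomy of projectively flat Finsler manifolds\\ of arbitrary curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the holonomy of locally projectively flat Finsler manifolds of
dimension $n\ge2$, with no assumption on the curvature. We prove that the
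holonomy group is finite dimensional only for flat metrics and for an
explicit family of square metrics, which contains the Riemannian ones. In all
other cases the closure of the restricted holonomy group contains every flow
supported in its open orbits, subject only to antipodal symmetry. If the
action on the indicatrix is transitive, this closure is $SO(n)$, the identity
component of the centralizer of the antipodal map, or the identity component
of the diffeomorphism group of the indicatrix.
\end{abstract}

\section{Introduction}

Muzsnay and Nagy showed in \cite{MN} that a projectively flat Finsler manifold
of non-zero constant flag curvature has infinite dimensional holonomy group if
its norm and its projective factor satisfy one of three conditions at some
point. In \cite{MN2} they proved that it is enough for the metric to be
non-Riemannian. The closure of the group has been computed for the Funk plane
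and the Bryant--Shen $2$-spheres \cite{MN3}, for projectively flat Randers
surfaces of constant curvature \cite{HM2}, and, in any dimension, for metrics
of constant curvature whose norm and projective factor at one point are
multiples of a Euclidean norm \cite{MM}. It is also known that a generic
Finsler metric has infinite dimensional holonomy group \cite{HMM}.

The aim of this paper is to remove the assumption on the curvature, and to
identify the closure of the group as well. Thus we treat all smooth, strongly
convex solutions of Hilbert's Fourth Problem, in every dimension $n\geq2$.
Besides the flat metrics, three classes appear:
\begin{enumerate}
\item \emph{exceptional metrics}, a family of square metrics
  $(\alpha+\beta)^2/\alpha$ containing the non-flat Riemannian space forms
  (Definition \ref{def:exc}),
\item \emph{the other reversible metrics},
\item \emph{the other non-reversible metrics}.
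\end{enumerate}
We prove that the holonomy group is infinite dimensional exactly for the
non-flat metrics of the last two classes. Suppose that the restricted holonomy
group is transitive on the indicatrix, as happens when the flag curvature has
no zero on one indicatrix. Then its closure is $SO(n)$ in the first class, the
identity component of the centralizer of the antipodal map in the second, and
the identity component of $\Diff(S^{n-1})$ in the third. These statements
follow from Theorem \ref{main}, which needs no transitivity and describes the
closure on the union of the open orbits. In the intransitive case we do not
determine its behaviour along the boundary of that union.

Our main tool is a linear equation satisfied by the tautological vector, viewed
as a density on the indicatrix. As in \cite{MN}, we begin with surfaces and
pass to higher dimensions through totally geodesic planes. The step from jets
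to global approximation uses a polynomial identity of Razmyslov \cite{R1,R2}
and, as in \cite{MM}, a Stone--Weierstrass argument.

\section{Preliminaries}

In what follows $(M,F)$ is a connected, locally projectively flat Finsler
manifold of dimension $n\ge2$. The function $F$ is smooth and strongly convex
off the zero section, and need not be reversible.

\subsubsection*{Parallel translation, curvature}

A \emph{chart} is a convex coordinate domain $U\subset\R^n$ in which the
geodesics are straight. The geodesic coefficients are then $Py^i$, where $P$ is
the projective factor. The flag curvature $K$ is a function of $(x,y)$, and
\begin{equation}\label{hamel}
  F_{x^i}=(PF)_{y^i},\qquad KF^2=P^2-P_{x^i}y^i .
\end{equation}
Conversely, the first equation implies that $F$ is projectively flat with factor
$P$ (see \cite{ChSh}).

We identify the indicatrix $\I_x$ with the sphere of rays in $T_xM$, and denote
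by $\iota$ its antipodal map and by $\I M$ the indicatrix bundle. Modulo the
Liouville field, the horizontal lift of $w\in\R^n$ is
\[
  X_w=w^iX_i,\qquad X_i=\frac{\p}{\p x^i}-P\frac{\p}{\p y^i}.
\]
With $a_i=X_iP$ we have $[X_i,X_j]=a_j\p_{y^i}-a_i\p_{y^j}$. Applying this to
$\log F$, and using $X_i\log F=P_{y^i}$, we find that $Fa_i\,dy^i$ is closed on
each tangent space. Since $a(y)=-KF^2$, homogeneity gives
\begin{equation}\label{curv}
  a=-\frac{d_yH}{3F},\qquad\text{where }H=KF^3 .
\end{equation}
Hence the \emph{curvature vector fields} at $x$ are the fields $Aa$, where
$A\in\Lambda^2\R^n$ is viewed as a map from covectors to vectors. They
annihilate $H$, they span $T_y\I_x$ if and only if $K(y)\ne0$, and they vanish
on any open set where $K=0$. We put $Z=|H|^{1/3}$.

\subsubsection*{Holonomy group, holonomy algebra}

Let $\Hol_x\subset\Diff(\I_x)$ be the restricted holonomy group and $G_x$ its
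closure in the $C^\infty$-topology. Passing to the universal cover, we assume
that $M$ is simply connected. Let $\g_x$ be the Lie algebra generated by the
curvature vector fields at all points, translated to $\I_x$ along all curves.
Parallel translation maps $\g_x$ onto $\g_{x'}$. The generators are tangent to
$\Hol_x$, as one sees by conjugating the holonomy of small parallelograms. By
\cite{HM}, \emph{the vector fields tangent to a group of diffeomorphisms of a
compact manifold form a Lie algebra, and their flows lie in the closure of the
group.} So $\g_x$ is tangent to $\Hol_x$, and the flows of the fields in its
closure $\bar\g_x$ belong to $G_x$. As in \cite{MN}, a group is called
\emph{infinite dimensional} if it has an infinite dimensional tangent Lie
algebra.

We say that $\g_x$ is \emph{full at $y$} if its elements realize all finite jets
of vector fields at $y$. This property is invariant under parallel translation.

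The \emph{orbit} of a vector in $\I M$ is the set of its parallel translates. If
$K(y)\neq0$, then by Chow's theorem the orbit of $y$ is open, and its points can
be reached from $y$ along geodesic polygons. Let $\Omega$ be the union of these
orbits and $\Omega_x=\Omega\cap\I_x$. The group $G_x$ preserves $\Omega_x$. On
the interior of the complement of $\Omega$ the connection is flat, so $\g_x$
vanishes on the interior of $\I_x\setminus\Omega_x$, and $G_x$ fixes this
interior pointwise. It follows that $\g_x$ spans $T_y\I_x$ exactly when
$y\in\Omega_x$, and that $\Omega_x$ is the union of the open orbits of $\Hol_x$.

The \emph{reversible part} $\Omega^r_x$ consists of those $y\in\Omega_x$ for
which $\tau(\iota y)=\iota\tau(y)$ for all parallel translations $\tau$ starting
at $x$. It is a union of open orbits of $\Hol_x$. It is invariant under $\iota$,
and the elements of $\g_x$ are $\iota$-invariant on it.

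\subsubsection*{A linear equation}

The first equation (\ref{hamel}) says that $X_i$ preserves the fibre measure
$F|dy|$. Contracting this measure with the Liouville field at $y$, we get a
volume density $\omega_y$ at the point $[y]$ of $\I_x$, homogeneous of degree
$n+1$ in $y$. Therefore
\[
  Y=y\,\omega_y^{-1/(n+1)}
\]
is a well defined $\R^n$-valued density of weight $-1/(n+1)$ on the indicatrices.
Let $\n_i$ be the Lie derivative of fibre densities along $X_i$. From
$X_iy=-Pe_i$ we obtain
\begin{equation}\label{lin}
  \n_iY=-Q\,e_i
\end{equation}
with $Q=P(Y)$. Under a change of chart the vector $Y$ is multiplied by a
positive function of $x$.

A \emph{sheet} is a manifold $N$ with a local diffeomorphism $\pi:N\to\I M$ such
that the parallel translations lift to $N$ and act transitively on it, and
$K\circ\pi\not\equiv0$. The orbits in $\Omega$ are sheets. A \emph{solution} on
$N$ is any $\R^n$-valued density of weight $-1/(n+1)$ satisfying (\ref{lin}) for
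some $Q$. The solutions form a vector space.

\begin{lemma}\label{prop}
Let $N$ be a sheet over a chart.
\begin{enumerate}
\item[\emph{(a)}] Let $J(p,w)$ be a density on $N$, possibly vector valued,
  which is polynomial in $w\in\R^n$ and satisfies $\n_wJ(\cdot,w)=0$. If $J$
  vanishes on an open subset of $N$, then $J=0$. In particular, a solution
  vanishing on an open set is zero.
\item[\emph{(b)}] If $Y$ and $gY$ are solutions on an open set and $Y\ne0$, then
  $X_ig=0$. Hence $g$ is locally constant where $K\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $J$ vanishes near $p$, and let $q$ be the translate of $p$ along a
segment of direction $w_0$. For $(q',w)$ near $(q,w_0)$ the value $J(q',w)$ is
translated from a point near $p$, so it is zero. As $J$ is polynomial in $w$, it
vanishes near $q$. Every point of $N$ is reached along a polygon, hence $J=0$.
For a solution take $J=Y\wedge w$. In (b) the matrix $(X_ig)Y^j$ is scalar and
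has rank at most one, so it is zero.
\end{proof}

A \emph{symmetry} is a sheet $(N,\pi_1)$ with a second local diffeomorphism
$\pi_2:N\to\I M$ which covers the same map to $M$ and commutes with parallel
translations. In each chart it carries the two solutions $Y_1=\pi_1^*Y$ and
$Y_2=\pi_2^*Y$. We call it \emph{trivial} if $Y_2=cY_1$ with a constant $c$; then
$\pi_2=\pi_1$ or $\pi_2=\iota\pi_1$. The proof of Lemma \ref{prop}(a) goes
segment by segment. So a symmetry is trivial as soon as $Y_2=cY_1$ on some open
set, even if $M$ is not a single chart.

\subsubsection*{Exceptional metrics}

\begin{definition}\label{def:exc}
Let $h$ be a Riemannian metric of non-zero constant curvature. Let $v$ be a
vector field with $|v|_h<1$ whose covariant derivative is $\rho\,\mathrm{Id}$ for
some function $\rho$. We call $F$ \emph{exceptional} if locally, for some such
pair $(h,v)$,
\begin{equation}\label{exc}
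  F(u+v)=\frac1{1+h(u,v)}\qquad\text{for all $u$ with }|u|_h=1 .
\end{equation}
\end{definition}

Explicitly, $F=(\alpha-h(v,y))^2/\big((1-|v|^2)^2\alpha\big)$ with
$\alpha^2=(1-|v|^2)|y|^2+h(v,y)^2$. These are known projectively flat square
metrics, cf.\ \cite{SY,Yu,ShYa}. For $v=0$ they are Riemannian.

\begin{lemma}\label{excl}
\emph{(a)} An exceptional metric is projectively flat, its flag curvature has no
zero, and $\Hol_x$ is conjugate to $SO(n)$. If $K$ is constant, the metric is
Riemannian.

\emph{(b)} Suppose that $K\not\equiv0$ on a chart $U$, and that $X_iD=0$ for a
smooth family $D$ of Randers norms on $U$. Then $F$ is exceptional on $U$.
\end{lemma}

\begin{proof}
(a) In a chart for $h$ the Levi-Civita connection is
$\Gamma(w,y)=p(w)y+p(y)w$, where $p=d\psi$ and $\det h=e^{2(n+1)\psi}$. Write
$y=re^\psi(u+v)$ with $|u|_h=1$. If $r$ is fixed and $u$ is $h$-parallel in the
direction $w$, then $\dot y=-Pw$ with $P=re^\psi(p(u+v)-\rho)$. The corresponding
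fields $X_w$ preserve $r$ and the round measure $du$. Hence they preserve
$r^n\,dr\,du=F|dy|$, and (\ref{hamel}) holds.

Thus $u\mapsto u+v$ conjugates the parallel translations of $h$ to those of $F$,
acting on rays. In particular $K$ has no zero. The curvature fields annihilate
both $r$ and $Z$, so these functions are proportional on each fibre. This gives
$K=c(x)(1+h(u,v))^3$, which is constant only if $v=0$. It also shows that the
hypersurfaces $\{Z=1\}$ are ellipsoids, between which parallel translation acts
by affine maps. The local holonomy group of $h$ is $SO(n)$, and the assertion on
$\Hol_x$ follows.

(b) The support function of $\{D=1\}$ has the form
$s(x,\nu)=\sqrt{b(\nu,\nu)}+\nu(c)$, with $b=(b^{ij})$ positive definite. If
$\nu(w)=0$, then $X_w$ preserves $D$ and $\nu(y)$, so $\p_ws(x,\nu)=0$. Separating
the even and odd parts in $\nu$, we get $\p_wc\in\R w$ and
$\p_wb^{ij}=-w^i\lambda^j-\lambda^iw^j$ for a vector field $\lambda$. Put
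$e^{-2\psi}=\det b$, $h=e^{2\psi}b^{-1}$ and $v=e^{-\psi}c$. Then
$p=d\psi=b^{-1}\lambda$, and
\[
  \p_wh(y,y)=2p(w)h(y,y)+2p(y)h(w,y).
\]
So the connection of $h$ is $\Gamma(w,y)=p(w)y+p(y)w$, and $h$ has constant
curvature by Beltrami's theorem. Moreover, the covariant derivative of $v$ is
scalar and $|v|_h<1$.

Let $\hat F$ be given by (\ref{exc}). In the computation of (a) we have $r=D$,
and $X_iD=0$ determines $P$. Hence $\hat F$ and $F$ have the same projective
factor. So $h$ is not flat, and $F/\hat F$ is annihilated by all $X_i$ and is
therefore constant. We absorb this constant by rescaling $h$ and $v$.
\end{proof}

\section{Holonomy of projective Finsler surfaces}

In this section $M=U$ is a chart and $n=2$. A prime denotes differentiation with
respect to a coordinate $z$ on the indicatrix. If we trivialize the densities by
$|dz|$, the unit vector with coordinate $z$ is
\begin{equation}\label{unit}
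  y=\pm\det(Y,Y')\,Y .
\end{equation}

\subsubsection*{Jets of the holonomy algebra}

\begin{proposition}\label{jets2}
If $K(y_0)\ne0$ and $\g_x$ is not full at $y_0\in\I_x$, then there is a family $D$
of Randers norms on $U$ with $X_iD=0$. Hence $F$ is exceptional.
\end{proposition}

\begin{proof}
Let $O\subset\I_x$ be the $\Hol_x$-orbit of $y_0$; it is an open arc or the whole
circle. The set of finite orders of vanishing of elements of $\g_x$ at $y_0$
contains $0$, and with $k>0$ it contains $k-1$. If it contained $3$, brackets with
a field of order $2$ would give all orders. So it is $\{0,\dots,d-1\}$ with
$d\le3$, and the same holds at every point of $O$. Thus $\g_x|_O$ is the solution
space of a linear differential equation of order $d$. By Lie's classification it
is spanned by $\p_z,\dots,z^{d-1}\p_z$ in a suitable local coordinate $z$.

We carry $z$ to the other fibres along the segments from $x$. Parallel
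translations normalize the algebra, so they are projective in $z$, and affine if
$d\le2$. For $d\le2$ the field $\p_z$ is complete and has no zero on $O$. If
$d=2$, or if $d=1$ and $O$ is an arc, then $z$ identifies $O$ with $\R$. In these
cases the non-constant function (\ref{unit}) has limits as $z\to\pm\infty$, and so
\begin{equation}\label{notexp}
  Y(x,\cdot)\text{ is not an exponential polynomial in }z .
\end{equation}

\emph{Step 1: a differential equation along the fibres.}
The operators $L=[\n_1,\n_2]$, $L_i=[\n_i,L]$ and $L_{ij}=[\n_i,L_j]$ are Lie
derivatives along elements of the holonomy algebra. The first of these elements is
the curvature field $R\,\p_z$. From (\ref{lin}) we get $LY^1=\n_2Q$ and
$LY^2=-\n_1Q$. Hence $LQ=\n_1LY^1+\n_2LY^2=L_iY^i-2LQ$. Differentiating once more,
we arrive at
\begin{equation}\label{ode}
  3LQ=L_iY^i,\qquad 3L^2Y^1=L_{2i}Y^i-4L_2Q,\qquad 3L^2Y^2=4L_1Q-L_{1i}Y^i .
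\end{equation}
This is a linear system for $(Q,Y,Y')$ with polynomial coefficients in every
projective coordinate. It is singular only on the set $E\subset\C P^1$ of zeros of
the curvature field, which has at most two points. So the germs of $Y(x,\cdot)$ at
real points outside $E$ continue analytically along all paths avoiding $E$.

\emph{Step 2: translation along polygons.}
Take a closed polygon at $x$ with holonomy $\tau$, and a vector $e$ transversal to
its edges. Replace each vertex $x_k$ by the pair $x_k$, $x_k+\varepsilon e$. At
either copy of $x_{k+1}$, the density $Y$ is determined by the two densities
$\det(Y,w)$, where $w$ points to a copy of $x_k$. These are parallel along the
corresponding segments. By induction, for $\tilde x\in\{x,x+\varepsilon e\}$ we have
a finite sum
\begin{equation}\label{poly}
  Y(\tilde x,\cdot)=\sum_jC_j\,(\tau_j)_*Y(\tilde x_j,\cdot),
  \qquad \tilde x_j\in\{x,x+\varepsilon e\}.
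\end{equation}
Here the $C_j$ are constant matrices, and the parallel translations $\tau_j$ tend
to $\tau$ as $\varepsilon\to0$. We can choose $\tau$ arbitrarily close to any
element of a flow of $\g_x$.

\emph{Step 3: $d=1$.}
Suppose that $d\ge2$, and put $T=\C P^1$ if $d=3$ and $T=\C$ if $d=2$. Fix a real
point $z_1\notin E$. The algebra has no common zero in $T$, so we can choose $\tau$
near the identity with $\tau(E)\cap E\cap T=\emptyset$. By (\ref{poly}), the germ of
$Y$ at $z_1$ also continues along all paths in $T$ avoiding a finite set $E'$
disjoint from $E$. It therefore extends to a simply connected domain
$\Delta\subset T\setminus E'$ containing $z_1$ and $E\cap T$. The loops in
$\Delta\setminus E$ generate $\pi_1(T\setminus E)$. Hence the germ continues along
all paths in $T$.

If $d=3$, then $(Y^1)^3$ extends to a non-zero holomorphic vector field on
$\C P^1$ whose zeros have multiplicities divisible by $3$. This is impossible,
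because such a field has two zeros.

If $d=2$, then $Y(x,\cdot)$ is entire; the extensions from the two sides of a real
zero of $R$ agree because $Y$ is smooth. The same applies at $x+\varepsilon e$. Let
$m(r)$ be the maximum of $|Y|$ on $|z|\le r$ over these two points. Taking $\tau$
close to $z\mapsto2z$ in (\ref{poly}), we get $m(4r/3)\le Cm(r)$ for large $r$. So
$Y(x,\cdot)$ is a polynomial, contrary to (\ref{notexp}).

\emph{Step 4: Fourier modes.}
Now the holonomy algebra is abelian on $O$, so the line bundle formed by these
algebras is flat. Hence $\p_z$ is parallel, and the operators $L,L_i,L_{ij}$ are
$R\p_z,R_i\p_z,R_{ij}\p_z$ with coefficients depending only on the base point. By
(\ref{ode}), $Y(x,\cdot)$ is an exponential polynomial. So by (\ref{notexp}) $O$ is
the whole circle, and we normalize its period to $2\pi$.

Each Fourier mode $Y_ke^{ikz}$ of $Y$ is a complex solution. For $k\ne0$ and
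$R\ne0$, eliminating $Q$ from (\ref{ode}) gives $3ikR^2Y_k=BY_k$, where $B$ is a
real $2\times2$ matrix independent of $k$. Thus, at a point where $R\neq0$, there
is at most one $k>0$ with $Y_k\neq0$. Since $z\mapsto[Y]$ is injective, this $k$ is
$1$. By Lemma \ref{prop}(a) the modes with $|k|\ge2$ vanish everywhere. So
$z\mapsto Y$ parametrizes an ellipse around the origin. Its gauge function $D$ is a
Randers norm, and $X_iD=0$ by (\ref{lin}).
\end{proof}

\subsubsection*{Symmetries of the connection}

An \emph{integral of degree $k$} on a sheet $N$ is a function $J(p,w)$ which is a
form of degree $k$ in $w\in\R^2$ and satisfies $X_wJ(\cdot,w)=0$. Such equations on
contact manifolds are treated in general in \cite{EG}. We need only the following
estimate.

\begin{lemma}\label{count}
The space of integrals of degree $k$ has dimension $O(k^3)$.
\end{lemma}

\begin{proof}
Around a point $p$ with $K\ne0$, choose coordinates in which $X_1=\p_1$ and
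$X_2=\p_2+b\,\p_z$, where $b=0$ for $x^1=0$ and $\p_1b(0)=1$. Let
$B_r=\{|x|\le r,\ |z|\le r^2\}$. After the dilation taking $B_r$ to $B_1$, the
fields $rX_1,rX_2$ converge to $\p_1,\ \p_2+x^1\p_z$ as $r\to0$. For the limit
fields, every point can be joined to the origin by a horizontal polygon. By
compactness there are $l$ and $\delta>0$ with the following property for all small
$r$. Each point of $B_{2r}$ is the initial point of a horizontal polygon with at
most $l$ edges which ends in $B_r$, and still does so if the directions of its
edges are changed by at most $\delta$.

A form of degree $k$ is bounded on the unit circle by $C^k$ times its maximum on
any arc of length $2\delta$. So the maximum $m(r)$ of $|J|$ on $B_r\times S^1$
satisfies $m(2r)\le C^{lk}m(r)$. If $J$ vanishes at $p$ to an order greater than
$lk\log_2C$, it follows that $J=0$ near $p$, and then everywhere by Lemma
\ref{prop}(a). Finally, $J$ vanishes at $p$ to the same order as its restriction to
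the surface $x^1=0$, since $X_w$ is transversal to this surface when $w^1\ne0$.
Thus $J$ is determined by the jets of order $O(k)$ of $k+1$ functions of two
variables.
\end{proof}

\begin{proposition}\label{rigid2}
Let $N$ be a symmetry such that the holonomy algebra is full on $\pi_1(N)$. Then
$N$ is trivial.
\end{proposition}

\begin{proof}
Suppose that $N$ is not trivial. We construct an invariant projective structure on
a dense open subset of a fibre $N_x$.

\emph{Step 1: algebraic relations.}
The densities $f_i=\det(Y_i,w)$ and $W=f_1f_2'-f_2f_1'$ have weights $-1/3$ and
$1/3$, and they are annihilated by $\n_w$. Hence
\[
  J_1=f_1W,\qquad J_2=f_2W,\qquad J_3=f_1^3J_1',\qquad J_4=f_2^3J_2'
\]
are integrals. So are $w^1$, $w^2$ and $w^3:=\det(x,w)$. In five variables, the
number of monomials of weighted degree $k$ grows like $k^4$. So by Lemma
\ref{count} any two of the $J_i$ satisfy, together with $w^1,w^2,w^3$, a non-trivial
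weighted homogeneous polynomial relation. (This is Siegel's way of bounding the
transcendence degree of a field of meromorphic functions.) For all but finitely
many $x$, these relations remain non-trivial after substituting $\det(x,w)$ for
$w^3$.

At a point where $\det(Y_1,Y_2)\ne0$ we have $W=-f_2f_1'\ne0$ for $w=Y_1$. If $W$
vanished on an open set, it would vanish on $N$ by Lemma \ref{prop}(a). Then $Y_2$
would be proportional to $Y_1$, and $N$ would be trivial by Lemma \ref{prop}(b). So
the set where the quadratic form $W$ is zero is nowhere dense. By the
Kuratowski--Ulam theorem it is nowhere dense in $N_x$ for all $x$ outside a meagre
set. Call $x$ \emph{generic} if it avoids this set and the finite set above.

\emph{Step 2: good intervals.}
Fix a generic $x$, and put $w=(1,t)$ with $t\in\C$; near $t=\infty$ we interchange
the coordinates of $w$. Let $c(z)$ be the list of all coefficients of
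$J_1,\dots,J_4$. Every interval in $N_x$ contains an interval $I$ such that the
complex Zariski closure $\Gamma$ of $c(I)$ does not decrease when $I$ is shrunk.
Then $\Gamma$ is irreducible. Let $\mathbb L\subset\C(\Gamma)(t)$ be the field
generated by $t$ and the $J_i$. By Step 1, it has transcendence degree at most one
over $\C(t)$. It contains $u=J_2/J_1=f_2/f_1$, which has degree at most one in $t$.

Shrinking $I$, we may assume that
\begin{itemize}
\item $c(I)$ consists of smooth points of $\Gamma$, at which the normalized
  coefficients of $u$ are regular;
\item $\det(Y_1,Y_2)$ is either identically zero or nowhere zero on $I$;
\item $W(\cdot,z)\neq0$, its roots in $\C P^1$ have constant multiplicities, and
  each root is constant or has nowhere vanishing derivative.
\end{itemize}
We call such an interval \emph{good}. Fix $z_0\in I$ and put $c_0=c(z_0)$. We claim:
\begin{equation}\label{claim}
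  \begin{gathered}
  \text{for each $t_0\in\C P^1$ there is $\varphi\in\mathbb L$,
   regular at $(t_0,c_0)$,}\\
  \text{such that $\varphi'(t_0,z_0)\ne0$.}
  \end{gathered}
\end{equation}
If $\det(Y_1,Y_2)=0$, then $u$ does not depend on $t$ and $u'=W/f_1^2\ne0$, so we
take $\varphi=u$. Otherwise $f_1,f_2$ have no common complex root, and by symmetry
we may suppose that $f_1(t_0,z_0)\ne0$.

If $t_0$ is not a constant root of $W$, then $W(t_0,\cdot)$ vanishes at $z_0$ to
order $0$, $1$ or $2$. We take $\varphi=u$, $J_1$ or $J_3$, respectively; the
derivative is $W/f_1^2$, $f_1W'$ or $f_1^4W''$. If $t_0$ is a constant root of
multiplicity $j$, then $u'$ is divisible by exactly $(t-t_0)^j$. So the Taylor
polynomial $u_0(t)$ of $u$ at $t_0$ of degree $j-1$ is constant on $c(I)$, hence on
$\Gamma$. We take $\varphi=(u-u_0)/(t-t_0)^j$. This proves (\ref{claim}).

\emph{Step 3: $\Gamma$ is a curve and $\mathbb L=\C(\Gamma)(t)$.}
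The differentials along $\Gamma$ of any two elements of $\mathbb L$ are
proportional. So $d_\Gamma\varphi/\varphi'$, evaluated at $(t,c_0)$, does not depend
on the choice of $\varphi$. By (\ref{claim}) it is a holomorphic map
$\C P^1\to T^*_{c_0}\Gamma$, hence a constant covector. The differentials of all the
$J_i(t)$, and so of all their coefficients, are multiples of this covector.
Therefore $\dim\Gamma=1$. By (\ref{claim}), $c$ is an immersion.

Suppose that $\mathbb L\neq\C(\Gamma)(t)$. Then there is a closed irreducible
surface $S\subset\C P^1\times\Gamma\times\Gamma$, not contained in $\{c=\tilde c\}$
and dominating both copies of $\C P^1\times\Gamma$, on which
$\varphi(t,c)=\varphi(t,\tilde c)$ for all $\varphi\in\mathbb L$. Its projection to
$\Gamma\times\Gamma$ is closed. If this projection were a curve, then on that curve
$J_i(t,c)=J_i(t,\tilde c)$ for all $t$, that is, $c=\tilde c$. So the projection is
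onto, and $S$ contains a point $(t_0,c_0,c_0)$. Near this point (\ref{claim}) forces
$c=\tilde c$ on $S$, a contradiction.

Consequently, for all but finitely many $t$, the map $(J_i(t))_{i=1}^4$ is
birational from $\Gamma$ to its image.

\emph{Step 4: the projective structure.}
By uniformization, the compact Riemann surface of $\Gamma$ has a canonical complex
projective structure, which is preserved by isomorphisms. Pulling it back by $c$, we
get a projective structure $\mathfrak p_x$, with complex coefficients, on the union
of the good intervals. This union is open and dense in $N_x$.

Call $(x,w)$ \emph{regular} if, near each point of some dense subset of $N_x$, the
entries of $c$ are rational functions, with non-vanishing denominators, of the four
functions $J_i(\cdot,w)$. The regular pairs form a Borel set: on a fixed compact
coordinate interval, the existence of such a representation is a $\sigma$-compact
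condition on $(x,w)$. For generic $x$, all but countably many directions $w$ are
regular by Step 3. So the regular pairs form a residual set, by the
Kuratowski--Ulam theorem. By the same theorem there is a generic $x$ such that a
dense set of closed polygons at $x$ have generic vertices, and edges whose
directions are regular at both ends.

The functions $J_i(\cdot,w)$ are parallel along an edge of direction $w$. So on a
dense open set the translation along such an edge is induced by a birational map
between the curves $\Gamma$ at its ends, and it preserves the projective structures.
By continuity, the translation along any loop at $x$ preserves $\mathfrak p_x$
wherever this makes sense. Hence on a good interval the elements of $\g_x$ satisfy a
linear differential equation of order three. This contradicts fullness.
\end{proof}

\section{Holonomy of projective Finsler manifolds}

In this section $M=U$ is a chart and $n\ge3$. We identify the rays in $T_xU$ on
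which $K\ne0$ with the closed hypersurface $\Sigma=\{Z=1\}\subset\R^n$. By
(\ref{curv}), on $\Sigma$ we have $T_y\Sigma=\ker a$ and $a(y)=\pm1/F$. Vector fields
on $\Sigma$ are regarded as $\R^n$-valued functions.

\subsubsection*{Isotropy and totally geodesic planes}

Fix $y_0\in\Sigma$, and put $T=T_{y_0}\Sigma$. In local coordinates centred at $y_0$,
let $\g^k$ be the space of homogeneous fields of degree $k+1$ on $T$ which are
leading terms of elements of $\g_x$, together with $0$. Then $\g^{-1}=T$,
$\g^0\subset\mathfrak{gl}(T)$ and $[\g^j,\g^k]\subset\g^{j+k}$.

\begin{lemma}\label{irr}
The algebra $\g^0$ acts irreducibly on $T$.
\end{lemma}

\begin{proof}
Let $V$ be a proper non-zero invariant subspace. The group generated by the flows of
$\g_x$ preserves $\bar\g_x$. So by the orbit theorem \cite{Su}, its orbit through $V$
in the Grassmann bundle is a covering of its orbit through $y_0$. Thus $V$ extends to
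a $\g_x$-invariant distribution near $y_0$, which can be continued along every path
in $\Sigma$. For any section $v$ of $V$ and any $A$ we have
\[
  [Aa,v]=\p_{Aa}v-A\,\p_va\in V .
\]
At a given point take $A=u\wedge\tilde u$, with $u\in V$ and $\tilde u$ tangent to
$\Sigma$ but not in $V$. Then $Aa=0$, and we get $(\p_va)(u)=0$. Next take
$A=u\wedge y/a(y)$, with any $u$ tangent to $\Sigma$. Then $Aa=u$, and we get
\begin{equation}\label{ric}
  \p_uv-\alpha u+\frac{(\p_va)(u)}{a(y)}\,y\in V,
  \qquad \alpha=\frac{(\p_va)(y)}{a(y)}=-\p_v\log F .
\end{equation}
Hence $\p_uv\in V$ for $u\in V$. So the leaves of $V$ are open subsets of affine
subspaces. Since $\Sigma$ is closed and $V$ can be continued, a leaf contains a whole
line $y+sv$, $s\in\R$.

Near a point of this line choose the section $v$ so that $\p_vv=0$. Its flow carries
a tangent vector to a field $J(s)$ which is affine in $s$ and satisfies
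$dJ/ds=\p_Jv$. The space $V+\R y$ is proper and constant along the line. Choose a
covector $\lambda$ annihilating it, and $J$ with $\lambda(J)\ne0$. By (\ref{ric}),
$F\lambda(J)$ is locally constant along the line. So $1/F$ is a positive affine
function of $s\in\R$. This is impossible, since $F\to\infty$ along the line.
\end{proof}

\begin{proposition}\label{jetsn}
If $K(y_0)\ne0$ and $\g_x$ is not full at $y_0$, then $F$ is exceptional.
\end{proposition}

\begin{proof}
Let $\Pi$ be a plane through $x$ tangent to $y_0$. It is totally geodesic, and its
projective factor is the restriction of $P$. We first show that if the holonomy
algebra of $\Pi\cap U$ is full at $y_0$, then so is $\g_x$.

Take a basis $e_0=y_0,e_1,\dots,e_{n-1}$ with $e_0,e_1$ tangent to $\Pi$. Use the
coordinates $t_j=y^j/y^0$ on $\I_x$, and let $C$ be the $t_1$-axis. Every element of
the holonomy algebra of the plane extends to a field $\xi\in\g_x$ tangent to $C$,
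built from curves and curvature fields of $\Pi$. The densities $Y^j=t_jY^0$, $j\ge2$,
are parallel along $\Pi$, so $\xi$ annihilates them. We take divergences with respect
to $(Y^0)^{-(n+1)}=F(1,t)|dt|$, and on $C$ with respect to $F(1,t_1,0)|dt_1|$. Then
\begin{equation}\label{div}
  \xi(t_j)=\frac{\dv\xi}{n+1}\,t_j\quad(j\ge2),\qquad\text{hence}\qquad
  \dv\xi=\frac{n+1}3\dv(\xi|_C)\ \text{ on }C .
\end{equation}

Choose $\xi|_C=(t_1+\cdots)\p_1$. By (\ref{div}), the linear part of $\xi$ is
$\frac13\mathrm{Id}+\frac23\pi$, where $\pi=e_1\otimes\beta$ is a projection of rank
one. Decompose $\g^0+\R\,\mathrm{Id}$ into eigenspaces of $\ad\pi$. One of them is
$V\otimes\beta$ with $V\subset\ker\beta$, and $\R e_1+V$ is an invariant subspace. By
Lemma \ref{irr}, $V=\ker\beta$. Dually, the opposite eigenspace consists of all
$e_1\otimes\gamma$ with $\gamma(e_1)=0$. These two spaces generate
$\mathfrak{sl}(T)$, and the linear part of $\xi$ has non-zero trace. So
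$\g^0=\mathfrak{gl}(T)$.

The rest of the argument follows Cartan's treatment of transitive algebras, cf.\
\cite{SS}. Let $E$ be the Euler field of $T$. The homogeneous fields of degree $k+1$
form the sum of two inequivalent irreducible $\mathfrak{gl}(T)$-modules: the space
$\mathfrak d^k$ of divergence free fields, and the space $\mathfrak e^k$ of fields
$bE$, where $b$ is a form of degree $k$.

We claim that $\mathfrak e^1\subset\g^1$. Otherwise $\g^1\subset\mathfrak d^1$. For
$\xi\in\g_x$ vanishing at $y_0$, let $A_\xi$ be its linear part and $\kappa(\xi)$ the
differential of $\dv\xi$ at $y_0$. Choose $\eta$ with $A_\eta=\mathrm{Id}$. Then
$[\xi,\eta]$ vanishes to second order, so
\[
  0=\kappa([\xi,\eta])=\kappa(\eta)\circ A_\xi-\kappa(\xi).
\]
Now let $\xi|_C=(t_1^2+\cdots)\p_1$. Then $A_\xi e_1=0$, whereas
$\kappa(\xi)(e_1)\ne0$ by (\ref{div}). This proves the claim.

The Taylor series of the elements of $\g_x$ form an infinite dimensional space, as
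their restrictions to $C$ show. So $\g^k\neq0$ for arbitrarily large $k$. If
$\g^k\supset\mathfrak d^k$, then $\g^{k+1}\supset\mathfrak e^{k+1}$, because
$[\mathfrak e^1,\mathfrak d^k]$ is not divergence free. If
$\g^k\supset\mathfrak e^k$, then $\g^{k-1}$ contains the fields $(\p_ub)E+bu$, and
hence both irreducible summands. Taking brackets with $\g^{-1}$, we see that every
$\g^k$ contains all fields of degree $k+1$. So $\g_x$ is full at $y_0$.

Now assume that $\g_x$ is not full at $y_0$. Then every plane tangent to $y_0$ is as
in Proposition \ref{jets2}, and $K$ has no zero on vectors tangent to such a plane.
These planes cover $\I_x$ and $U$. Hence the orbit of $y_0$ is all of $\I U$, and
every indicatrix contains a vector with $K\neq0$. Repeating the argument at these
vectors, we find that $K$ has no zero, and then that every plane $\Pi$ carries a
family of Randers norms $D_\Pi$ annihilated by its fields $X_w$.

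The curvature field of $\Pi$ annihilates $Z$ and $D_\Pi$, so on $\Pi$ the ratio
$Z/D_\Pi$ depends only on the base point. Therefore the even part of $Z$ is Euclidean
on every $2$-plane and its odd part is linear there. So $Z$ is a Randers norm.
Moreover, $X_w\log Z$ takes the same value at any $y$ as at $y=w$. Thus
$X_i\log Z=\eta_i(x)$, and the form $\eta$ is closed because $[X_i,X_j]Z=0$. Writing
$\eta=d\phi$, we apply Lemma \ref{excl}(b) to $D=e^{-\phi}Z$.
\end{proof}

\subsubsection*{Symmetries of the connection}

\begin{proposition}\label{rigidn}
Let $N$ be a symmetry such that the holonomy algebra is full on $\pi_1(N)$. Then $N$
is trivial.
\end{proposition}

\begin{proof}
Near a point with $K\circ\pi_1\ne0$ consider $\sigma=\pi_2\pi_1^{-1}$. It preserves
the curvature fields, so we can view it as a local map of the hypersurfaces $\Sigma$,
and $d\sigma(Aa(y))=Aa(\sigma y)$ for all $A$. Since $n\ge3$, the space of those $A$
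with $Aa=0$ determines $a$ up to a factor. Hence $a(\sigma y)=\mu\,a(y)$ and
$d\sigma=\mu\,\mathrm{Id}$ on $T_y\Sigma$. As $\dim\Sigma\ge2$, the factor $\mu$ is
locally constant on each fibre, and
\[
  \sigma(y)=\mu(x)y+v(x).
\]
If $v=0$ on an open set, then $N$ is trivial by Lemma \ref{prop}. So assume that $v$
and $y$ are linearly independent on an open set.

The horizontal lift tangent to $\{Z=1\}$ is $X_w+\phi_w\,y^i\p_{y^i}$, where
$\phi_w=-X_w\log Z$. It is preserved by $\sigma$. Marking values at $\sigma y$ by a
tilde, we get
\[
  (\p_w\mu)y+\mu(\phi_wy-Pw)+\p_wv=\tilde\phi_w(\mu y+v)-\tilde Pw .
\]
If a covector $\nu$ annihilates $y$ and $v$, then
$\nu(\p_wv)=(\mu P-\tilde P)\nu(w)$. As $y$ varies, these covectors fill an open
subset of the annihilator of $v$. So $\mu P-\tilde P$ is a function $q(x)$, and
$\p_wv=qw+\eta(w)v$ for a $1$-form $\eta$ on the base. Comparing the coefficients of
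$v$, we find $\tilde\phi_w=\eta(w)$. Since $[X_i,X_j]Z=0$, the form $\eta$ is closed,
say $\eta=d\log t$.

Now $D=tZ$ satisfies $X_iD=0$ near $\sigma y$, so $D(Y_2)$ is a parallel density. The
field $v_0=v/t$ has scalar derivative. Hence $v_0=v_1+\kappa x$ with constants
$v_1,\kappa$, and it extends to $U$. Thus $D(Y_2)v_0=Z(Y_2)v$ is a local solution. The
local solution $Y_2-Z(Y_2)v=Z(Y_2)\mu y$ is proportional to $Y_1$, so it equals $cY_1$
by Lemma \ref{prop}(b).

The global solution $Y_0=Y_2-cY_1$ is therefore a non-zero multiple of $v_0$ on an
open set. Lemma \ref{prop}(a), applied to $Y_0\wedge v_0\wedge w$, shows that
$Y_0=\varrho\,v_0$ with a density $\varrho$, except possibly over the single zero of
$v_0$. By (\ref{lin}), the matrix $(\n_i\varrho)v_0^j$ is scalar, so $\n\varrho=0$.
Loops avoiding one point are dense, so the holonomy group preserves $\varrho$. Hence
the holonomy algebra preserves a volume density on an open set. This contradicts
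fullness.
\end{proof}

\section{The closure of the holonomy group}

We return to an arbitrary $M$ of dimension $n\geq2$.

\subsubsection*{Multiplication by functions}

We use the following result of Razmyslov (Theorem 12.1 in \cite{R2}):
\\[1ex]
\emph{Let $\mathfrak s$ be a complex simple Lie algebra of dimension $l$. There is a
multilinear associative polynomial $c$, whose variables are divided into sets of $l$
elements and which is alternating in each set, such that the operators
$c(\ad x_1,\ad x_2,\dots)$, $x_i\in\mathfrak s$, are scalar and not all zero.}
\\[1ex]
The next lemma is the smooth form of his reconstruction of functions from vector
fields \cite{R1}. We include the proof.

\begin{lemma}\label{raz}
For each $m\ge1$ there is a real multilinear associative polynomial $c$ with the
following property. For vector fields $\xi_i$ on any $m$-manifold, the operator
$c(\ad\xi_1,\ad\xi_2,\dots)$ is multiplication by a function. This function vanishes
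where the $\xi_i$ do not span the tangent space. At a given point, suitable $\xi_i$
make its value non-zero, and suitable $\xi_i$ give it any prescribed differential.
\end{lemma}

\begin{proof}
Apply Razmyslov's theorem to $\mathfrak{sl}(m+1)$, so that $l=m^2+2m$. Taking the real
or the imaginary part, we may suppose that $c$ is real. In coordinates, each term of
$c(\ad\xi_1,\dots)\eta$ contains as many derivatives as $c$ has variables. By
alternation, each set of $l$ fields enters through a determinant of $l$ distinct jet
coordinates. There are only $m$ coordinates of order $0$ and $m^2$ of order $1$, so
each set uses at least $m^2+2m=l$ derivatives. Hence equality holds. No derivative
falls on $\eta$, and each determinant involves all $m$ coordinates of order $0$.

So the operator is a field of endomorphisms, which vanishes where the $\xi_i$ do not
span. For suitable projective vector fields it is a non-zero scalar. Its values at a
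point span a $GL(m)$-invariant space of matrices containing the identity. So they are
all scalar, or they span all matrices. In the second case we substitute copies of $c$
into a multilinear central polynomial for $m\times m$ matrices.

Cutting off one of the $\xi_i$, we obtain a non-constant function. The assertion on
differentials follows from invariance under local diffeomorphisms.
\end{proof}

\subsubsection*{The main theorem}

\begin{theorem}\label{main}
Let $(M,F)$ be a connected, locally projectively flat Finsler manifold of dimension
$n\ge2$, and let $x\in M$.
\begin{enumerate}
\item[\emph{(A)}] If $F$ is exceptional, then $\Hol_x$ is conjugate to $SO(n)$.
\item[\emph{(B)}] If $F$ is not exceptional, then $\g_x$ is full at every point of
  $\Omega_x$. The group $G_x$ contains the flow of every vector field on $\I_x$ which
  has compact support in $\Omega_x$ and is $\iota$-invariant on $\Omega^r_x$.
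\end{enumerate}
\end{theorem}

Recall that, conversely, $G_x$ commutes with $\iota$ on $\Omega^r_x$ and fixes every
interior point of $\I_x\setminus\Omega_x$.

\begin{proof}
Assertion (A) is Lemma \ref{excl}(a). Assume that $F$ is not exceptional, and let
$\mathcal O\subset\Omega$ be an orbit. We claim that there are a chart $U$ and a vector
$y_0\in\mathcal O$ over $U$ such that $K(y_0)\ne0$ and the holonomy algebra of $U$ is
full at $y_0$. Suppose not, and consider the non-empty set of base points of the
vectors in $\mathcal O$ with $K\ne0$. By Propositions \ref{jets2} and \ref{jetsn}, any
chart meeting this set is exceptional. Then $K$ has no zero over that chart, so the
chart is contained in the set. By connectedness $F$ is exceptional, a contradiction.
The claim shows that $\g_x$ is full on $\Omega_x$.

Let $\mathcal A_x$ be the algebra, without unit, generated by the functions of Lemma
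\ref{raz} with $m=n-1$ and $\xi_i\in\g_x$. Then $\mathcal A_x\g_x\subset\g_x$, and the
algebras $\mathcal A_x$ correspond under parallel translation. The elements of
$\mathcal A_x$ vanish outside $\Omega_x$ and are $\iota$-invariant on $\Omega_x^r$. By
fullness they have no common zero in $\Omega_x$, and their differentials span the
cotangent space at each point of $\Omega_x$.

Let $\mathcal E\subset\Omega\times_M\Omega$ be the set of pairs which are not separated
by these algebras, and let $(y,\tilde y)\in\mathcal E_x$. Choose
$\varphi\in\mathcal A_x^{\,n-1}$ which is a coordinate system both at $y$ and at
$\tilde y$. Near $(y,\tilde y)$, the set $\mathcal E_x$ is contained in the graph of a
local diffeomorphism determined by $\varphi$. It fills this graph, because it is
invariant under the flows of $\g_x$. Hence $\mathcal E$ is a manifold, both of its
projections are local diffeomorphisms, and it is invariant under parallel translation.
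The orbit $N$ of $(y,\tilde y)$ is open in $\mathcal E$ by Chow's theorem, and it is a
symmetry.

Choose $U$ and $y_0\in\pi_1(N)$ as in the claim. A point of $N$ above $y_0$ generates a
symmetry over $U$, which is trivial by Proposition \ref{rigid2} or \ref{rigidn}. So $N$
is trivial. Thus either $\tilde y=y$, or $y\in\Omega_x^r$ and $\tilde y=\iota y$.

Fix $y\in\Omega_x$ and a small neighbourhood $V$ of $y$. Put $\hat V=V\cup\iota V$ if
$y\in\Omega^r_x$, and $\hat V=V$ otherwise. By the above and by compactness, there is a
map $\varphi=(\varphi_1,\dots,\varphi_r)$, $\varphi_i\in\mathcal A_x$, which embeds $V$,
and such that $\varphi(y)\neq0$ and $\varphi(y)\notin\varphi(\I_x\setminus\hat V)$.
Consider smooth functions supported close enough to $y$, or, if $y\in\Omega^r_x$,
$\iota$-invariant ones supported close enough to $\{y,\iota y\}$. Each of them has the
form $\chi\circ\varphi$, with $\chi$ smooth and $\chi(0)=0$. Approximating $\chi$ by
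polynomials, we see that it lies in the closure of $\mathcal A_x$. The algebra $\g_x$
contains a frame near $y$, and this frame is $\iota$-invariant on $\Omega^r_x$. A
partition of unity now shows that every vector field described in (B) lies in
$\bar\g_x$. Its flow therefore lies in $G_x$.
\end{proof}

The set $\Omega_x$ is empty only if $K\equiv0$, and then $\Hol_x$ is trivial. So we get
the following

\begin{corollary}
The restricted holonomy group of a connected, locally projectively flat Finsler manifold
of dimension $n\ge2$ is infinite dimensional if and only if the metric is neither flat
nor exceptional.
\end{corollary}

\begin{corollary}\label{three}
Suppose that $\Hol_x$ is transitive on $\I_x$. This holds if there is no geodesic issuing
from $x$ along which $K$ vanishes identically. Then $G_x$ is
\begin{enumerate}
\item[\emph{(A)}] conjugate to $SO(n)$, if $F$ is exceptional;
\item[\emph{(B)}] the identity component of the centralizer of $\iota$ in $\Diff(\I_x)$,
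  if $F$ is reversible and not Riemannian;
\item[\emph{(C)}] the identity component of $\Diff(\I_x)$, in all other cases.
\end{enumerate}
\end{corollary}

\begin{proof}
Transitivity means that $\Omega_x=\I_x$. The tangent field of a geodesic is parallel,
which gives the sufficient condition. The set $\Omega_x^r$ is now empty or equal to
$\I_x$, and it is $\I_x$ if $F$ is reversible. Conversely, if $\Omega_x^r=\I_x$, then $P$
is odd in $y$, and $F(x,-y)$ also satisfies the first equation (\ref{hamel}). So
$F(x,-y)/F(x,y)$ is parallel, hence constant, hence equal to $1$. A reversible
exceptional metric has $v=0$, so it is Riemannian, and a non-flat Riemannian metric is
exceptional by Beltrami's theorem.

The group $G_x$ is contained in the group named in (B) or (C), since loops can be
contracted. It contains all flows in that group by Theorem \ref{main}. Every isotopy
starting at the identity is a limit of products of flows, so equality holds.
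\end{proof}

Corollary \ref{three} applies to every Finsler metric on $S^n$ whose geodesics are the
great circles, because every geodesic then has conjugate points. It also applies to every
projectively flat metric of non-zero constant curvature, and among these only the
Riemannian ones are exceptional. For example, a smooth strongly convex Hilbert geometry
other than the hyperbolic one falls under (B), and the Funk metric of any smooth strongly
convex body falls under (C). Each of the three conditions in the main theorem of
\cite{MN} implies that $P$ is not odd. So for all the manifolds considered there the
closure of the restricted holonomy group is the identity component of $\Diff(S^{n-1})$.

\begin{remark}
Transitivity can fail. Let $F=|y|+f(x^1)y^1$, where $|f|<1$ and $f$ is not constant. Then
$P=f'(x^1)(y^1)^2/(2F)$, so the holonomy group fixes the equator $y^1=0$ pointwise. Since
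$K\not\equiv0$, the set $\Omega_x$ is not empty, and Theorem \ref{main}(B) applies to it.
In such cases the theorem does not say which Taylor expansions the elements of $G_x$ have
along the boundary of $\Omega_x$.
\end{remark}

\end{document}
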